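\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand\cC{{\mathcal C}}\newcommand\cD{{\mathcal D}}\newcommand\cF{{\mathcal F}}
\newcommand\cK{{\mathcal K}}\newcommand\cS{{\mathcal S}}\newcommand\cY{{\mathcal Y}}
\newcommand\bfx{{\boldsymbol x}}\newcommand\bfy{{\boldsymbol y}}
\newcommand\bfz{{\boldsymbol z}}\newcommand\bfa{{\boldsymbol a}}
\newcommand\Q{\mathbb Q}\newcommand\Z{\mathbb Z}\newcommand\reals{\mathbb R}
\DeclareMathOperator{\He}{He}\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Spherical sets with few distances]
{An unconditional bound on spherical sets with few distances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Barg and Musin removed the term $h_{s-1}$ from the Delsarte--Goethals--Seidel
bound $h_0+\dots+h_s$ on spherical $s$-distance sets, assuming that the inner
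products have a nonnegative sum. We prove that in high dimensions their bound
holds, up to an error of lower order than $h_{s-1}$,
\begin{itemize}
\item with no assumption on the inner products, for $s=3,4,5$ and for all
sufficiently large $s$;
\item for every $s\ge3$, unless the inner products have the same sum and the same
sum of squares as those of a tight $2s$-design.
\end{itemize}
For all but finitely many $s$ this determines the order of the gap between the
Delsarte--Goethals--Seidel bound and the true maximum.
\end{abstract}
\maketitle

\section{Introduction}

A finite subset $\cC$ of the unit sphere $S^{n-1}\subset\reals^n$ is called an
$s$-code if the inner products of its distinct points take exactly $s$ values
$t_1,\dots,t_s$. We study the size of $s$-codes when $s$ is fixed and $n$ grows.
Let $h_k\sim n^k/k!$ be the dimension of the space of spherical harmonics of
degree $k$. Delsarte, Goethals, and Seidel \cite{dgs} proved that
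$$
|\cC|\le M_s:=h_0+\dots+h_s=\binom{n+s-1}s+\binom{n+s-2}{s-1}.
$$
The binary vectors of length $n+1$ and weight $s$ give an $s$-code of size
$\binom{n+1}s=M_s-(s-1+o(1))h_{s-1}$. So the leading term of the bound is correct,
and the first term in doubt has order $n^{s-1}$.

Following Musin \cite{mus} and Nozaki \cite{noz09}, Barg and Musin \cite{bm}
showed that in distance-transitive spaces the term $h_{s-1}$ can be dropped if the
distances satisfy a linear inequality. On the sphere their bound is
$|\cC|\le M_s-h_{s-1}$ and their hypothesis is $t_1+\dots+t_s\ge0$; see also
\cite{dm}. Other improvements depend on the inner products \cite{gy}, assume that
the code is a design \cite{ns}, or concern small dimensions \cite{mn}. For $s=2$
Glazyrin and Yu \cite{gy} removed the hypothesis in all dimensions $n\ge7$ other
than $(2k+1)^2-3$. In the binary Hamming space it has been removed for $s=2$
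\cite{bg} and $s=3$ \cite{dhy}. For spherical codes with $s\ge4$, the best bound we
know of that applies to all inner products and all large $n$ is $M_s-1$. It follows
from the nonexistence of tight designs, proved by Bannai and Damerell \cite{bd}.

We show that the hypothesis is not needed. There is an absolute constant $s_0$
such that, for $3\le s\le5$ and for all $s\ge s_0$, every $s$-code in a sufficiently
high dimension satisfies
\begin{equation}\label{eq:main}
|\cC|\le M_s-h_{s-1}+c_s\,n^{s-1-\frac1{s-1}}=\binom{n+s-1}s+o(n^{s-1}),
\end{equation}
where $c_s$ depends only on $s$ (Theorems \ref{thm:small} and \ref{thm:main}).
For these $s$ the largest $s$-code therefore has $M_s-\Theta(n^{s-1})$ points.

In Sect.~\ref{sect:rigid} we prove, for every $s\ge3$, that the inner products of a
code violating \eqref{eq:main} are very close to those of a tight design. After
scaling they approach the zeros of a Hermite polynomial, a limit familiar from
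Bannai's work \cite{ban}. In Sect.~\ref{sect:height} we show that their differences
have rational ratios of controlled height. The two statements are then shown to be
incompatible, directly for $s\le5$ and by Schmidt's subspace theorem for large $s$.
For $6\le s<s_0$ we do not reach a contradiction, and \eqref{eq:main} remains
subject to the exception described in Sect.~\ref{sect:rigid}.

\section{Codes close to the harmonic bound}\label{sect:rigid}

Throughout, $s\ge3$ is fixed, $n$ is large, and $R=\sqrt n$. Integrals are taken
over the normalized measure on $S^{n-1}$. Let $V_k$ be the space of real harmonics of
degree $k$, let $\Pi_k=V_0\oplus\dots\oplus V_k$, and let $p_k(\bfx\cdot\bfy)$ be the
reproducing kernel of $V_k$. The Gegenbauer polynomials $p_k$ satisfy $p_k(1)=h_k$ and
\begin{equation}\label{eq:rec}
tp_k=\frac{k+1}{n+2k}\,p_{k+1}+\frac{n+k-3}{n+2k-4}\,p_{k-1}.
\end{equation}
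Given an $s$-code $\cC$, put
$$
f(t)=\prod_{i=1}^s\frac{t-t_i}{1-t_i}=\sum_{k=0}^sf_kp_k(t),\qquad
\Gamma_k=f_s\big(p_k(\bfx\cdot\bfy)\big)_{\bfx,\bfy\in\cC}.
$$
Then $f_s>0$, the matrix $\Gamma_k$ is positive semidefinite of rank at most $h_k$, and
\begin{equation}\label{eq:id}
\sum_{k=0}^s(f_k/f_s)\Gamma_k=I .
\end{equation}

\begin{theorem}\label{thm:N} {\rm (Nozaki \cite{noz09}; see \cite[Theorem 3]{bm})}
$|\cC|\le\sum_{k:f_k>0}h_k.$
\end{theorem}

The bound of Barg and Musin is the case $f_{s-1}\le0$, which is equivalent to
$\sum t_i\ge0$. To treat $f_{s-1}>0$ we need a result on the growth of ideals.
Let $\cF_d$ be the space of forms of degree $d$ in $n$ variables.

\begin{theorem}\label{thm:Mac} {\rm (Macaulay \cite{mac})}
Let $x\ge d-1\ge1$ be integers. If a subspace $\mathfrak a\subset\cF_{d-1}$ has
codimension at most $\binom x{d-1}$, then $\cF_1\mathfrak a$ has codimension at most
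$\binom{x+1}d$ in $\cF_d$.
\end{theorem}

In particular, codimension $r$ in degree $d-1$ gives codimension $O(r^{d/(d-1)})$ in
degree $d$, uniformly in $n$.

\begin{lemma}\label{lem:equal}
The constant $c_s$ can be chosen so that every $s$-code violating \eqref{eq:main}
satisfies $f_{s-2}=f_{s-1}=f_s$.
\end{lemma}

\begin{proof}
Let $\Delta=M_s-|\cC|$. By Theorem \ref{thm:N}, $f_{s-1}>0$. For a polynomial $g$ put
$$
\nu(g)=\int g-f_s\sum_{\bfx\in\cC}g(\bfx),
$$
and let $\varphi(g)$ be the functional $g'\mapsto\nu(gg')$ on $\Pi_s$. We will find a
nonzero $p\in V_{s-1}$ such that
\begin{equation}\label{eq:p}
\nu(pg)=0\quad\text{for all }g\in\Pi_{s+1}.
\end{equation}

Give $W=V_s\oplus V_{s-1}$ the inner product $[\,,\,]$ whose reproducing kernel is
$p_s+(f_{s-1}/f_s)p_{s-1}$. Relative to it, the form $f_s\sum_\bfx g(\bfx)g'(\bfx)$ has the
same nonzero eigenvalues as $\Gamma_s+(f_{s-1}/f_s)\Gamma_{s-1}$. By \eqref{eq:id}, this
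matrix differs from $I$ by a matrix of rank at most $M_{s-2}$. Hence the form
$$
B(g,g')=[g,g']-f_s\sum_{\bfx\in\cC} g(\bfx)g'(\bfx)
$$
on $W$ has at most $M_{s-2}$ negative eigenvalues, and its rank is at most
$\dim W-|\cC|+M_{s-2}=\Delta$. For $g\in V_s$ we have $B(g,g')=\nu(gg')$. Therefore
$\varphi$ has rank at most $\Delta+O(n^{s-2})$ on $V_s\oplus V_{s-2}$.

Choose a linear form $\ell$ for which the map $p\mapsto\varphi(\ell p)$ on $V_{s-1}$ has
the largest rank, and let $\cK$ be its kernel. Since $\ell p\in V_s\oplus V_{s-2}$,
\begin{equation}\label{eq:K}
\dim\cK\ge h_{s-1}-\Delta-O(n^{s-2}).
\end{equation}
For $p\in\cK$ and $v\in\cF_1$ we have $\varphi(vp)=\varphi(\ell\tilde p)$ for some
$\tilde p\in V_{s-1}$, since otherwise $\ell+\epsilon v$ would give a larger rank for small
$\epsilon$ (this is the argument of Flanders \cite{fla}). So for $p'\in\cK$ and
$v'\in\cF_1$,
$$
\nu(vp\cdot v'p')=\nu(\ell\tilde p\cdot v'p')=\nu(\ell p'\cdot v'\tilde p)=0 .
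$$
Let $U=\cF_1\cK$. The subspace $U\cap V_s$ has codimension at most $h_{s-2}$ in $U$, and
we have just shown that it is totally isotropic for $B$. Its dimension modulo the radical
of $B$ is thus at most $M_{s-2}$. If $g\in V_s$ lies in the radical, then $\varphi(g)$
vanishes on $W$. Consequently
$\dim\varphi(U)\le h_{s-2}+2M_{s-2}=O(n^{s-2})$.

On the sphere $\Pi_{s+1}=\cF_s+\cF_{s+1}$. For $d=s$ or $s+1$, let
$\mathfrak a\subset\cF_{d-1}$ be the annihilator of $\varphi(U)$. Then $\nu(pg)=0$ for all
$p\in\cK$ and $g\in\cF_1\mathfrak a$. By Theorem \ref{thm:Mac}, \eqref{eq:p} imposes only
$$
O\big(n^{(s-2)s/(s-1)}\big)=O\big(n^{s-1-1/(s-1)}\big)
$$
linear conditions on $p\in\cK$. By \eqref{eq:K} they have a nonzero solution if $c_s$ is
large enough.

Taking $g=p$ in \eqref{eq:p}, we find $\bfx\in\cC$ with $p(\bfx)\ne0$. The choice
$g(\bfy)=f(\bfx\cdot\bfy)$ gives $f_{s-1}p(\bfx)=f_sp(\bfx)$. By \eqref{eq:rec}, the choice
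$g(\bfy)=(\bfx\cdot\bfy)f(\bfx\cdot\bfy)$ gives
$$
\frac{(s-1)f_{s-2}+(n+s-3)f_s}{n+2s-4}\,p(\bfx)=f_s\,p(\bfx).
$$
These two equalities prove the lemma.
\end{proof}

Equalities between consecutive coefficients also occur in the treatment of binary codes in
\cite{dhy}, where they are obtained by a different method.

We fix this $c_s$ and call a code \emph{large} if it violates \eqref{eq:main}. The inner
products of a tight $2s$-design are the zeros of $K=p_0+\dots+p_s$ \cite{dgs}. By
Lemma \ref{lem:equal}, the inner products of a large code have the same sum and the same
sum of squares as these zeros. In particular, \eqref{eq:main} holds whenever
$$
t_1+\dots+t_s\ne-\frac s{n+2s-2}.
$$
The next theorem locates every inner product. Let $\He_k$ be the monic Hermite polynomials
for the weight $e^{-z^2/2}$.

\begin{theorem}\label{thm:zeros}
The inner products of a large $s$-code are within $O(n^{-5/2})$ of the zeros of $K$. They
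can be labeled by the zeros $\xi$ of $\He_s$ so that
\begin{equation}\label{eq:zeros}
z_\xi:=Rt_\xi+R^{-1}=\xi+\beta_\xi R^{-2}+\tfrac23(\xi^2+2s-2)R^{-3}+O(R^{-4}),
\end{equation}
where the numbers $\beta_\xi=-\beta_{-\xi}\in\Q(\xi)$ depend only on $s$ and $\xi$.
\end{theorem}

\begin{proof}
\emph{Step 1: the zeros of $K$.} The polynomial $K$ is a multiple of the Jacobi polynomial
with parameters $\frac{n-1}2,\frac{n-3}2$. In the variable $z=Rt+\omega$, where $\omega=1/R$,
the Jacobi equation reads
$$
\big(1-\omega^2(z-\omega)^2\big)K''-zK'+s\big(1+(s-1)\omega^2\big)K=0 .
$$
The operator $L=\partial^2-z\partial+s$ preserves parity and is invertible on rational
polynomials of degree less than $s$. So the monic solution is
$\He_s+\omega^2K_2+\omega^3K_3+O(\omega^4)$, where $K_2\in\Q[z]$ has the parity of $s$ and
$LK_3=-2z\He_s''$. Substitution shows that
$K_3=\frac23\big(sz\He_s-(z^2+2s-2)\He_s'\big)$. Thus the zeros of $K$ satisfy
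\eqref{eq:zeros} with $\beta_\xi=-K_2(\xi)/\He_s'(\xi)$.

\emph{Step 2: normalization.} Put $q_k=R^{-k}p_k$. Then $q_k(z/R)\to\He_k(z)/k!$. Hence in
the expansion
$$
q_aq_b=\sum_l\gamma_{ab}^lq_l\qquad(l=|a-b|,|a-b|+2,\dots,a+b)
$$
each $\gamma_{ab}^l$ has a positive limit; also $\gamma_{aa}^0=h_aR^{-2a}$. Write
$$
R^{-s}f/f_s=\sum_{k=0}^s(R^{k-s}+\delta_k)q_k,\qquad \delta=\max_k|\delta_k| .
$$
By Lemma \ref{lem:equal}, $\delta_k=0$ for $k\ge s-2$. Since the zeros of $\He_s$ are simple,
it suffices to prove that $\delta=O(R^{-4})$.

The value of $\sum t_i^2$ shows that $t_i=O(1/R)$, so $\delta=O(1)$. From $f(1)=1$ we get
$1/f_s=M_s+O(R^{2s-3})$, and therefore
$\rho:=f_s|\cC|=1+O(R^{-2})$.

Let $\overline g$ denote the average of $g(\bfx\cdot\bfy)$ over $\cC\times\cC$, and put
$m_l=\overline{q_l}\ge0$. Define an operator $T\ge0$ on $\Pi_s$ by
$\int(Tg)g'=f_s\sum_\bfx g(\bfx)g'(\bfx)$. For an operator $E$ write $E_{ab}$ for its block
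between $V_a$ and $V_b$, and $E_a=E_{aa}$. The nonzero eigenvalues of $T_a$ are those of
$\Gamma_a$, and $\tr T_a=\rho h_a$. In the Frobenius norm,
\begin{gather}
\|T_{ab}\|^2=\tr\Gamma_a\Gamma_b=\rho^2R^{a+b}\sum_l\gamma_{ab}^lm_l,\label{eq:Tab}\\
\|T_a-I\|^2=(\rho-1)^2h_a+\rho^2R^{2a}\sum_{l\ge2}\gamma_{aa}^lm_l.\label{eq:Ta}
\end{gather}
For $a\le s$ we have $q_a(t_i)=O(1)$ and $q_a(1)^2=O(|\cC|)$, so $\|\Gamma_a\|=O(R^a)$.

\emph{Step 3: lowering the degree.} For an operator $E$ on $\Pi_{k+1}$ define $E'$ on
$\Pi_k$ by $\int(E'g)g'=\sum_i\int E(x_ig)\,x_ig'$. This map preserves order. Since
$\sum x_i^2=1$, it takes $I$ to $I$ and the compression of $T$ to the compression of $T$.
Recall that $x_iV_a\subset V_{a+1}\oplus V_{a-1}$. For $E\ge0$ this gives
$$
E'_a\le2(1-\pi_a)\Lambda_+(E_{a+1})+2\pi_a\Lambda_-(E_{a-1}),\qquad \pi_a=\frac a{n+2a-2},
$$
where $\Lambda_\pm$ are completely positive maps that commute with the orthogonal group. By
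Schur's lemma they preserve the identity and the normalized trace. By Kadison's inequality
$\Lambda(E)^2\le\Lambda(E^2)$, they do not increase the normalized Frobenius norm. So if
$|E_a|$ stands for either $\tr E_a/h_a$ or $\|E_a\|/\sqrt{h_a}$, then
\begin{equation}\label{eq:lower}
|E'_a|\le2|E_{a+1}|+O(R^{-2})|E_{a-1}|\qquad(E\ge0,\ E_{-1}=0).
\end{equation}

We claim that for some constant $C$ and all $a\le s$,
\begin{equation}\label{eq:out}
T_a\le CI+E_a,\qquad E_a\ge0,\quad\tr E_a=O(R^{2a-3}).
\end{equation}
For $a=s$ this follows from \eqref{eq:id}, which gives
$\Gamma_s\le I+\sum_{k\le s-3}|\delta_k|R^{s-k}\Gamma_k$. For $a<s$ start with $E_a=T_a$, whose
normalized trace is $O(1)$. With $E=\bigoplus E_a$ we have $T\le(s+1)(CI+E)$, hence
$T_a\le(s+1)(CI+E'_a)$ for $a<s$. So we may replace $E_a$ by $(s+1)E'_a$ for $a<s$, enlarging
$C$. By \eqref{eq:lower}, all the normalized traces are $O(R^{-2})$ after $s$ such
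replacements, and $O(R^{-3})$ after $s$ more. This proves \eqref{eq:out}.

\emph{Step 4: $m_l=o(1)$ for $1\le l\le2s-3$.} We use induction on $l$. Let
$a=\lfloor l/2\rfloor+1$ and $b=l-a$, so that $2b<l$ and $2a-3<l$. Let $\Gamma_b^+$ be the
positive part of $\Gamma_b-I$. By \eqref{eq:Ta} and the induction hypothesis,
$\|\Gamma_b^+\|=o(R^b)$. Since $0\le\Gamma_b-\Gamma_b^+\le I$, \eqref{eq:out} gives
$$
\tr\Gamma_a\Gamma_b\le\|\Gamma_a\|\,\|\Gamma_b^+\|+C\tr\Gamma_b+O(R^{2a-3})=o(R^l).
$$
By \eqref{eq:Tab}, $m_l=o(1)$.

\emph{Step 5: first estimates.} Only the pairs $\bfx=\bfy$ contribute to $\overline{fq_k}$, so
$R^{-s}\overline{fq_k}/f_s=\gamma_{kk}^0R^{k-s}/\rho$. Expanding the left-hand side, we obtain for
$k<s$
\begin{equation}\label{eq:lin}
\gamma_{kk}^0\delta_k+\sum_{l}\gamma_{sk}^lm_l
=O\Big(R^{k-s-2}+(R^{-1}+\delta)\max_{1\le l<s+k}m_l\Big).
\end{equation}
The cases $k\le s-3$ and Step 4 give $\delta=o(1)$. In the cases $k=s-1$ and $k=s-2$ we have
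$\delta_k=0$, and the sums on the left contain all odd and all even $l$ in $[1,2s-1]$,
respectively. As $m_l\ge0$, all these $m_l$ are $O(R^{-3})$. Then \eqref{eq:lin} gives
$\delta=O(R^{-3})$, and the case $k=s-2$ gives
\begin{equation}\label{eq:even}
m_l=O(R^{-4})\qquad(l=2,4,\dots,2s-2).
\end{equation}

\emph{Step 6: odd moments.} Let $E$ now be the positive part of $T-I$. The nonzero eigenvalues
of $T$ are those of $\sum_k\Gamma_k=I-\sum_k\delta_kR^{s-k}\Gamma_k$, so $\|E\|=O(R^{s-3})$. In the
normalized Frobenius norm this gives $|E_j|=O(R^{s-3-j})$. Fix $a\le s-2$ and apply the map of
Step 3 to $E$ a total of $s-a-1$ times. By \eqref{eq:lower}, each application gains a factor
$1/R$. We obtain an operator $\tilde E\ge0$ on $\Pi_{a+1}$ with $I-T+\tilde E\ge0$ and
$|\tilde E_a|,|\tilde E_{a+1}|=O(R^{-2})$. By \eqref{eq:Ta} and \eqref{eq:even}, the same two
blocks of $I-T+\tilde E$ obey the same bound.

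Every positive semidefinite $Z$ satisfies $\|Z_{ab}\|^2\le\|Z_a\|\,\|Z_b\|$. Applying this to
$\tilde E$ and to $I-T+\tilde E$, we get $\|T_{a,a+1}\|^2=O(R^{2a-3})$. By \eqref{eq:Tab},
$m_{2a+1}=O(R^{-4})$. Thus $m_l=O(R^{-4})$ for $1\le l\le2s-3$, and \eqref{eq:lin} yields
$\delta=O(R^{-4})$.
\end{proof}

\section{Rationality and codes with at most five distances}\label{sect:height}

Integrality conditions on the distances go back to Larman, Rogers, and Seidel \cite{lrs} and
Nozaki \cite{noz11}. We need a quantitative condition in each degree. For a finite set $I$ of
real numbers let $v(I)$ be its Vandermonde determinant.

\begin{lemma}\label{lem:height}
Let $\cC$ be a large $s$-code and $1\le k\le s-1$. There is a real $\lambda_k\ne0$ such that the
numbers $\lambda_kv(I)$, where $I\subset\{t_1,\dots,t_s\}$ and $|I|=k$, are integers of absolute
value at most $R^{(k-1)(s-k)+o(1)}$.
\end{lemma}

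\begin{proof}
Let $P\subset\reals^s$ consist of the vectors $(g(t_1),\dots,g(t_s))$ with $\deg g<k$. Its
Pl\"ucker coordinates are the numbers $\pm v(I)$. It therefore suffices to show that $P$ is
rational and that the covolume $Q$ of $P\cap\Z^s$ is at most $R^{(k-1)(s-k)+o(1)}$.

Put $N=\lceil n^{k-1}\log n\rceil$. We first choose $\cY\subset\cC$ of size $N$ such that, for each
$l=k,\dots,s$, the functions $(\bfx\cdot\bfy)^l$, $\bfy\in\cY$, on $\cC$ are linearly independent
modulo $\Pi_{l-1}$. We add points one at a time. Let $\cD_l$ be the set of points whose addition
would break independence in degree $l$. The matrix $((\bfx\cdot\bfy)^l)_{\bfx,\bfy\in\cD_l}$ has rank
at most $M_{l-1}+N=o(n^l)$, and this rank is the dimension of the restriction of $\cF_l$ to
$\cD_l$. So the restriction of $\Pi_s=\cF_l\cF_{s-l}+\Pi_{s-1}$ to $\cD_l$ has dimension $o(n^s)$. It
contains all the functions $f(\bfx\cdot\bfy)$, whence $|\cD_l|=o(n^s)$. Thus the sets $\cD_l$ do not
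cover $\cC$, and the choice can be continued.

Form the matrix $A$ with rows $\bfx\in\cC\setminus\cY$ and columns $(\bfy,i)$, $\bfy\in\cY$,
$1\le i\le s$, whose entry is $1$ if $\bfx\cdot\bfy=t_i$ and $0$ otherwise. A vector in $\ker A$ is a
family of polynomials $g_\bfy$ of degree less than $s$ such that $\sum_\bfy g_\bfy(\bfx\cdot\bfy)$
vanishes on $\cC\setminus\cY$. After subtracting a suitable multiple of $f$ from each $g_\bfy$, the sum
vanishes on $\cC$. By the choice of $\cY$ all the resulting polynomials have degree less than $k$, so
the multiples were zero. Hence $\ker A\subset P^{\cY}$. Its codimension $r$ in $P^\cY$ is at most
$M_{k-1}=o(N)$, because $A$ maps $P^\cY$ into the restriction of $\Pi_{k-1}$.

Since $r<N$, the components of the vectors of $\ker A$ span $P$, so $P$ is rational. The row space
of $A$ contains $(P^\perp)^\cY$ with codimension $r$. Let $\Lambda$ be the lattice of its integer
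points. Every row of $A$ has norm $\sqrt N$, so the covolume of $\Lambda$ is at most
$N^{((s-k)N+r)/2}$. The primitive sublattice $(P^\perp\cap\Z^s)^\cY$ has covolume $Q^N$. The orthogonal
projection of $\Z^s$ on $P$ lies in $Q^{-2}\Z^s$, so the projection of $\Lambda$ on $P^\cY$ has covolume
at least $Q^{-2r}$. Therefore
$$
Q^{N-2r}\le N^{((s-k)N+r)/2},
$$
which gives $Q\le N^{(s-k)/2+o(1)}=R^{(k-1)(s-k)+o(1)}$.
\end{proof}

The lemma is unchanged if an invertible affine map is applied to the numbers $t_i$.

\begin{theorem}\label{thm:small}
For $s=3,4,5$ and all sufficiently large $n$, every $s$-code in $S^{n-1}$ satisfies
\eqref{eq:main}.
\end{theorem}

\begin{proof}
Suppose that $\cC$ is large. By Lemma \ref{lem:height} with $k=2$, there is $\lambda$ with
$0<|\lambda|\le R^{s-2+o(1)}$ such that all the numbers $\lambda(z_\xi-z_{\xi'})$ are integers. Let
$\xi_1>\xi_2>\cdots$ be the nonnegative zeros of $\He_s$. By \eqref{eq:zeros}, for $j\ge2$,
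$$
b_j:=\lambda(z_{\xi_1}+z_{-\xi_1}-z_{\xi_j}-z_{-\xi_j})
=\tfrac43\lambda R^{-3}\big(\xi_1^2-\xi_j^2+O(R^{-1})\big)
$$
is a nonzero integer. For $s\le4$ this is impossible, since $b_2=o(1)$. For $s=5$ we have
$\xi_{1,2}^2=5\pm\sqrt{10}$ and $\xi_3=0$. The integers $b_2,b_3$ have size at most $R^{o(1)}$, and their
ratio is within $O(R^{-1})$ of the quadratic irrational $1-\xi_2^2/\xi_1^2$. This contradicts
Liouville's inequality.
\end{proof}

\section{Codes with more distances}\label{sect:many}

For larger $s$ the heights in Lemma \ref{lem:height} grow, while the accuracy in \eqref{eq:zeros}
does not. We compensate by using all the inner products at once. Two known results are needed.

\begin{theorem}\label{thm:S} {\rm (Schmidt \cite{sch})}
Let $L_1,\dots,L_N$ be linearly independent linear forms in $N$ variables with algebraic
coefficients, and let $\epsilon>0$. The nonzero $\bfz\in\Z^N$ with
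$\prod_i|L_i(\bfz)|<\|\bfz\|^{-\epsilon}$ lie in finitely many proper subspaces of $\Q^N$.
\end{theorem}

\begin{theorem}\label{thm:H} {\rm (Hajir \cite[Theorem 1.1]{haj})}
Let $\alpha$ be a rational number that is not a negative integer. For all sufficiently large $m$,
the Galois group of the Laguerre polynomial $L_m^{(\alpha)}$ over $\Q$ contains the alternating
group $A_m$.
\end{theorem}

\begin{theorem}\label{thm:main}
There is an absolute constant $s_0$ such that, for $s\ge s_0$ and $n\ge n_0(s)$, every $s$-code in
$S^{n-1}$ satisfies \eqref{eq:main}.
\end{theorem}

We will apply Theorem \ref{thm:S} to a space of polynomials filtered by order of vanishing. This
method is due to Corvaja and Zannier \cite{cz}, and the average order is estimated by a dimension
count as in McKinnon and Roth \cite{mr}. The work lies in making the count valid on an arbitrary
variety containing the sets of inner products. This is done in the two lemmas below.

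Suppose that large $s$-codes exist for infinitely many $n$, and choose one for each such $n$. From
now on, implied constants may depend on this sequence and on the polynomials considered. Put
$w=\lfloor s/2\rfloor-1$, and let $\xi_0,\dots,\xi_w$ be the positive zeros of $\He_s$. Apply the affine
map that takes $t_{\pm\xi_0}$ to $\pm1$, and write the images of $t_{\pm\xi_j}$ as $Y_j\pm X_j$,
$1\le j\le w$. We call these two numbers the $j$th pair. With $u=1/n$, \eqref{eq:zeros} gives
\begin{equation}\label{eq:XY}
X_j=\alpha_j+\alpha_j'u+O(R^{-4}),\qquad Y_j=O(R^{-3}),
\end{equation}
where $\alpha_j=\xi_j/\xi_0$ and $\alpha_j'\in\Q(\xi_0,\xi_j)$. By Lemma \ref{lem:height} with $k=2$, the
points $\bfa_n=(u,X,Y)$ are rational, with denominators at most $R^{s+2}$.

Let $F_j=\Q(\xi_0,\dots,\xi_j)$ and $d_j=[F_j:F_{j-1}]$. The numbers $\xi_j^2/2$ are the zeros of
$L_{w+1}^{(\pm1/2)}$. For large $s$, Theorem \ref{thm:H} shows that the Galois group of
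$\xi_j^2,\dots,\xi_w^2$ over $\Q(\xi_0^2,\dots,\xi_{j-1}^2)$ contains $A_{w+1-j}$. If $w+1-j\ge5$, this
alternating group is perfect, so the same is true over the abelian extension $F_{j-1}$, and
$d_j\ge w+1-j$. Hence
\begin{equation}\label{eq:gal}
\prod_{j\in J}d_j\ge|J|!/24\qquad\text{for every }J\subset\{1,\dots,w\}.
\end{equation}

Now regard $u,X_j,Y_j$ as variables. Pass to an infinite subsequence whose vanishing ideal
$\mathfrak p\subset\Q[u,X,Y]$ is maximal among those of all infinite subsequences. Then a rational
polynomial that vanishes at infinitely many $\bfa_n$ belongs to $\mathfrak p$.

Let $\deg_j$ be the total degree in $X_j,Y_j$. Order the monomials lexicographically by the vector
$$
(\deg_w,\dots,\deg_1,\ \deg_u,\ \deg_{X_w},\dots,\deg_{X_1}).
$$
A monomial is \emph{standard} if it is not the leading monomial of an element of $\mathfrak p$. The
standard monomials form a finite disjoint union of \emph{cones}. A cone consists of a fixed
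monomial, its vertex, multiplied by all monomials in some set of \emph{free} variables. Let $r$ be
the largest number of free variables of a cone. Since $u$ takes infinitely many values, $r\ge1$. For
a cone $\Sigma$ with $r$ free variables put
$$
G=\{j:X_j\text{ is free}\},\quad J=\{j\in G:Y_j\text{ is free}\},\quad
H=\{j\notin G:Y_j\text{ is free}\},
$$
and let $\iota=1$ if $u$ is free and $\iota=0$ otherwise. Thus $r=|G|+|J|+|H|+\iota$. Define
$$
\mu_\Sigma=2^{-\iota}\,4^{-|G|}\,3^{-|J|-|H|}\prod_{j\notin G}d_j^{-1},\qquad
\mu=\sum_\Sigma\mu_\Sigma,
$$
where the sum is over the cones with $r$ free variables.

\begin{lemma}\label{lem:local}
There is a constant $C$ such that for every $\tau>0$ the space $\overline\Q[u,X,Y]/(\mathfrak p)$ has
a subspace of codimension at most $\mu(\tau+C)^r/r!$, each element of which is $O(R^{-\tau})$ at the
points $\bfa_n$.
\end{lemma}

\begin{proof}
Write the minimal polynomial of $\alpha_j$ over $F_{j-1}=F_0[\alpha_1,\dots,\alpha_{j-1}]$ as
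$\Phi_j\in F_0[X_1,\dots,X_j]$, monic of degree $d_j$ in $X_j$. Choose $\Psi_j$ in the same ring, of
degree less than $d_j$ in $X_j$, such that $\Psi_j(\alpha)=\nabla\Phi_j(\alpha)\cdot\alpha'\in F_j$. The
polynomial $\Phi_j-u\Psi_j$ has leading monomial $X_j^{d_j}$, and by \eqref{eq:XY} it is $O(R^{-4})$ at
$\bfa_n$. Let $\mathfrak a_\tau$ be the ideal generated by the products
$$
u^a\prod_j(\Phi_j-u\Psi_j)^{b_j}Y_j^{y_j},\qquad 2a+4\sum b_j+3\sum y_j\ge\tau .
$$
The algebra $F_0[u,X,Y]/(\mathfrak p,\mathfrak a_\tau)$ is spanned by the standard monomials
$u^a\prod X_j^{x_j}Y_j^{y_j}$ with $2a+4\sum\lfloor x_j/d_j\rfloor+3\sum y_j<\tau$. Counting them in each
cone, we see that its dimension is at most $d_1\cdots d_w\,\mu(\tau+C)^r/r!$.

The zeros of $\mathfrak a_\tau$ are the $d_1\cdots d_w$ conjugates of $(0,\alpha,0)$ over $F_0$. Over
$\overline\Q$ the algebra splits into local factors at these points. They are conjugate, so they have
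equal dimensions. Take the kernel of the map onto the factor at $(0,\alpha,0)$. If $g$ lies in this
kernel, then $\chi g\in(\mathfrak p,\mathfrak a_\tau)$ for some $\chi$ with $\chi(0,\alpha,0)\ne0$, and so
$g(\bfa_n)=O(R^{-\tau})$.
\end{proof}

Let $\cS_{k,D}$ be the rational span of the polynomials
\begin{equation}\label{eq:gen}
u^a\,\chi\,v(I_0)\cdots v(I_{D-1}),
\end{equation}
where $0\le a\le D$, the $I_b$ are $k$-subsets of $\{\pm1,Y_1\pm X_1,\dots,Y_w\pm X_w\}$, and $\chi$ is a
monomial of degree at most $C_0$. The constant $C_0$ is large in terms of $s$ and the vertices of the
cones, and does not depend on $D$. Put
$$
\kappa_k=(k-1)(s-k)+3 .
$$

\begin{lemma}\label{lem:count}
Let $s$ exceed a suitable absolute constant. For every cone $\Sigma$ with $r$ free variables there is
$k$, $1\le k\le s-1$, such that, as $D\to\infty$, at least
$(3s-o(1))\,\mu_\Sigma(\kappa_kD)^r/r!$ monomials of $\Sigma$ are leading monomials of elements of
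$\cS_{k,D}$.
\end{lemma}

\begin{proof}
Let $\eta=1/200$. Put $e_j=2$ for $j\in G$, $e_j=1$ for $j\in H$, and $e_j=0$ otherwise. For an integer
$i\ge0$ let
$$
\Xi_i=\Big\{\theta\in[0,\eta]^{G\cup H}:\ i\le\sum\theta_j<i+1\Big\},
$$
and set $\theta_j=0$ for the other $j$. For $\theta\in\Xi_i$ define
$$
P_1=1-i+\sum\theta_j\in[1,2),\qquad P_{j+1}=P_j+e_j-\theta_j .
$$
Then $k:=P_{w+1}=2|G|+|H|+1-i$ is an integer in $[1,s-1]$ that does not depend on $\theta$. We first
show that at least $(\Omega_i-o(1))D^r$ monomials of $\Sigma$ are leading monomials of $\cS_{k,D}$, where
\begin{equation}\label{eq:vol}
\Omega_i=\int_{\Xi_i}\ \prod_{j\in G\cup H}\lfloor P_j\rfloor\ \prod_{j\in J}\theta_j\lfloor P_j\rfloor\,d\theta .
\end{equation}

For $0\le b<D$ put $l_j=l_j(b)=\lfloor P_j+b/D\rfloor$. Let $I_b$ consist of $l_1$ of the numbers $\pm1$
and of $l_{j+1}-l_j$ members of the $j$th pair for each $j$, so that $|I_b|=k$. By the top part of a
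polynomial we mean the sum of its terms with the lexicographically largest $(\deg_w,\dots,\deg_1)$. Up
to a constant, the top part of $v(I_b)$ is the product over $j$ of
$$
1,\qquad(Y_j\pm X_j)^{l_j},\qquad\text{or}\qquad X_j(Y_j^2-X_j^2)^{l_j},
$$
according as $I_b$ contains no, one, or two members of the $j$th pair. In each case the degree is
$\binom{l_{j+1}}2-\binom{l_j}2$. Let $\psi$ be the piecewise linear function that equals $\binom l2$ at
the integers $l$. Then the top part of $\prod_bv(I_b)$ has $\deg_j=Dx_j(\theta)+O(1)$, where
$x_j(\theta)=\psi(P_{j+1})-\psi(P_j)$.

Suppose that $Dx(\theta)$ is an integer vector. For $j\in G\cup H$ use the factor $\chi$ to raise $\deg_j$
to $Dx_j(\theta)+C_1$, where $C_1$ is a large constant. The signs $\pm$ can be chosen independently for
all $j$ and $b$. Moreover, $(Y+X)^l$ and $(Y-X)^l$ generate an ideal that contains all binary forms of
degree at least $2l$. Applying this repeatedly, we can take linear combinations of the polynomials
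\eqref{eq:gen} in which the product of $\chi$ and the factors $(Y_j\pm X_j)^{l_j}$ is replaced, in the top
part, by any monomial with the same degree in each pair.

For $j\notin G$ there are no other factors. For $j\in G$ the other factors have a power of $X_j$ as
leading monomial, and the replaced part has degree at least $D\theta_j\lfloor P_j\rfloor+C_1-O(1)$, because
$D\theta_j+O(1)$ of the sets $I_b$ contain exactly one member of the pair. If $C_1$ and $C_0$ are large, we
can therefore give the variables that are not free their exponents in the vertex, and obtain at least
$D^\iota\prod_{j\in J}D\theta_j\lfloor P_j\rfloor$ leading monomials in $\Sigma$. Different vectors $Dx(\theta)$
give different monomials.

We have $P_j=k-\sum_{l\ge j}(e_l-\theta_l)$ and $\psi(P_j)=\psi(k)-\sum_{l\ge j}x_l$, while
$\psi'(P)=\lfloor P\rfloor$. So the map $\theta\mapsto(x_j)_{j\in G\cup H}$ is piecewise linear and injective
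on $\Xi_i$, with Jacobian $\pm\prod_{j\in G\cup H}\lfloor P_j\rfloor$. The sum over the integer vectors
$Dx(\theta)$ is a Riemann sum, and \eqref{eq:vol} follows.

It remains to choose $i$. If $j$ is the $b$th element of $G$ or of $J$, then
$\lfloor P_j\rfloor\ge\max\{1,2(1-\eta)(b-1)\}$. For $H$ the same holds without the factor $2$. Hence
$$
\prod_{j\in G\cup H}\lfloor P_j\rfloor\prod_{j\in J}\lfloor P_j\rfloor
\ge s^{-3}(1-\eta)^{2w}\,2^{|G|+|J|}\,|G|!\,|J|!\,|H|!\,.
$$
Fix an absolute constant $\sigma\in(0,1)$ such that
$\int_0^\eta\theta^ae^{-\theta/\sigma}d\theta\ge(1-\eta)\sigma^{a+1}$ for $a=0,1$. Integrating
$e^{-\sum\theta_j/\sigma}\prod_{j\in J}\theta_j$ over the whole cube, we find an $i$ with
$$
\int_{\Xi_i}\prod_{j\in J}\theta_j\,d\theta\ge s^{-1}(1-\eta)^w\sigma^re^{i/\sigma}.
$$
Put $g=w-|G|$. Then $s-k\le i+2g+2$, so $\kappa_k\le s(i+2g+3)$. The inequality
\begin{equation}\label{eq:fact}
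a!\ge x^ae^{-x}\qquad(x>0)
\end{equation}
gives $\kappa_k^r/r!\le(s\sigma)^re^{(i+2g+3)/\sigma}$. Combining these estimates with \eqref{eq:gal}, we get
$$
\frac{r!\,\Omega_i}{\mu_\Sigma\kappa_k^r}\ge\frac{(1-\eta)^{3w}}{24s^5}\cdot
|G|!\Big(\frac8s\Big)^{|G|}\cdot|J|!\Big(\frac6s\Big)^{|J|}\cdot|H|!\Big(\frac3s\Big)^{|H|}
\cdot g!\,e^{-(2g+3)/\sigma}.
$$
Apply \eqref{eq:fact} to the three middle factors with $x=s/2$, $s/6$, and $\eta s$. Since $|H|\le g$, they
are at least $4^{w-g}e^{-s/2}$, $e^{-s/6}$, and $\eta^ge^{-\eta s}$. The quantity
$g!\,(\eta/4)^ge^{-(2g+3)/\sigma}$ has a positive minimum over all $g\ge0$. So, with an absolute constant
$c>0$,
$$
\frac{r!\,\Omega_i}{\mu_\Sigma\kappa_k^r}\ge c\,s^{-5}\big(2(1-\eta)^{3/2}e^{-2/3-\eta}\big)^s .
$$
As $\ln2-2/3>0.026$, the base exceeds $1.01$. The right-hand side is therefore at least $3s$ for all
large $s$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
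For some $k$, the cones to which Lemma \ref{lem:count} assigns this $k$ have total weight
$\sum\mu_\Sigma\ge\mu/s$. Write $\kappa=\kappa_k$. Polynomials with distinct standard leading monomials are
independent modulo $\mathfrak p$. So the dimension $N$ of $\cS_{k,D}$ modulo $\mathfrak p$ satisfies
$$
N\ge(3-o(1))\,\mu(\kappa D)^r/r!\qquad(D\to\infty).
$$
Choose a basis $g_1,\dots,g_N$ of this space among the polynomials \eqref{eq:gen}. At the points $\bfa_n$ the
determinants $v(I)$ tend to nonzero limits, so the multiplier in Lemma \ref{lem:height} is at most
$R^{\kappa-2}$ in absolute value. Clearing also the denominators of $u^a$ and $\chi$, we find real numbers
$\lambda(n)\ne0$ such that
$$
\bfz_n:=\lambda(n)\big(g_1(\bfa_n),\dots,g_N(\bfa_n)\big)\in\Z^N,\qquad|\lambda(n)|\le R^{\kappa D+C_2},
$$
where $C_2$ does not depend on $D$.

Let $\tau_i=(r!\,(i-1)/\mu)^{1/r}-C$. By Lemma \ref{lem:local}, the $\overline\Q$-span of the $g_j$ has a
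subspace of dimension at least $N-i+1$ whose elements are $O(R^{-\tau_i})$ at $\bfa_n$. (This is trivial if
$\tau_i\le0$.) Choosing independent elements of these subspaces for $i=N,N-1,\dots,1$, we obtain independent
linear forms $L_i$ with algebraic coefficients such that $L_i(\bfz_n)=O(R^{\kappa D+C_2-\tau_i})$. Further,
$$
\frac1N\sum_{i=1}^N\tau_i=\Big(\frac r{r+1}-o(1)\Big)\Big(\frac{r!\,N}\mu\Big)^{1/r}
\ge\Big(\frac r{r+1}\,3^{1/r}-o(1)\Big)\kappa D .
$$
Since $(1+1/r)^r<3$, we can fix $D$ so large that this average exceeds $\kappa D+C_2+1$. Then
$\prod_i|L_i(\bfz_n)|=O(R^{-N})$, while $\|\bfz_n\|=O(R^{\kappa D+C_2})$. By Theorem \ref{thm:S}, infinitely many
$\bfz_n$ lie in one rational hyperplane. A nontrivial rational combination of $g_1,\dots,g_N$ then vanishes at
infinitely many $\bfa_n$, and so belongs to $\mathfrak p$. This contradicts the choice of the $g_j$.
\end{proof}

{\em Remark.} The constant $s_0$ given by this proof is very large, and the use of Theorem \ref{thm:S} makes
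$n_0(s)$ ineffective. Theorems \ref{thm:zeros} and \ref{thm:small} are effective. For $6\le s<s_0$, the bound
\eqref{eq:main} is proved only for codes whose inner products fail the conclusion of Lemma \ref{lem:equal} or
of Theorem \ref{thm:zeros}. For all other $s\ge3$, the gap between $M_s$ and the size of the largest $s$-code
lies between $(1-o(1))h_{s-1}$ and $(s-1+o(1))h_{s-1}$. We do not decide whether the maximum is
$\binom{n+1}s$ for large $n$.

\begin{thebibliography}{99}

\bibitem{ban} E. Bannai, \emph{On tight designs}, Quart. J. Math. Oxford \textbf{28} (1977), 433--448.

\bibitem{bd} E. Bannai and R. M. Damerell, \emph{Tight spherical designs, I}, J. Math. Soc. Japan \textbf{31} (1979), 199--207.

\bibitem{bg} A. Barg, A. Glazyrin, W.-J. Kao, C.-Y. Lai, P.-C. Tseng, and W.-H. Yu, \emph{On the size of maximal binary codes with 2, 3, and 4 distances}, arXiv:2210.07496.

\bibitem{bm} A. Barg and O. R. Musin, \emph{Bounds on sets with few distances}, J. Combin. Theory Ser. A \textbf{118} (2011), 1465--1474; arXiv:0905.2423.

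\bibitem{cz} P. Corvaja and U. Zannier, \emph{On a general Thue's equation}, Amer. J. Math. \textbf{126} (2004), 1033--1055.

\bibitem{dm} M. Datta and S. Manna, \emph{A generalization of Gerzon's bound on spherical $s$-distance sets}, arXiv:2110.00227.

\bibitem{dgs} P. Delsarte, J. M. Goethals, and J. J. Seidel, \emph{Spherical codes and designs}, Geom. Dedicata \textbf{6} (1977), 363--388.

\bibitem{dhy} V. Djaljapayan, H. Huang, and W.-H. Yu, \emph{The maximum size of $3$-distance binary codes}, arXiv:2611.09675.

\bibitem{fla} H. Flanders, \emph{On spaces of linear transformations with bounded rank}, J. London Math. Soc. \textbf{37} (1962), 10--16.

\bibitem{gy} A. Glazyrin and W.-H. Yu, \emph{Upper bounds for $s$-distance sets and equiangular lines}, Adv. Math. \textbf{330} (2018), 810--833.

\bibitem{haj} F. Hajir, \emph{On the Galois group of generalized Laguerre polynomials}, J. Th\'eor. Nombres Bordeaux \textbf{17} (2005), 517--525; arXiv:math/0406308.

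\bibitem{lrs} D. G. Larman, C. A. Rogers, and J. J. Seidel, \emph{On two-distance sets in Euclidean space}, Bull. London Math. Soc. \textbf{9} (1977), 261--267.

\bibitem{mac} F. S. Macaulay, \emph{Some properties of enumeration in the theory of modular systems}, Proc. London Math. Soc. \textbf{26} (1927), 531--555.

\bibitem{mr} D. McKinnon and M. Roth, \emph{Seshadri constants, Diophantine approximation, and Roth's theorem for arbitrary varieties}, Invent. Math. \textbf{200} (2015), 513--583.

\bibitem{mus} O. R. Musin, \emph{Spherical two-distance sets}, J. Combin. Theory Ser. A \textbf{116} (2009), 988--995.

\bibitem{mn} O. R. Musin and H. Nozaki, \emph{Bounds on three- and higher-distance sets}, arXiv:1005.2639.

\bibitem{noz09} H. Nozaki, \emph{New upper bound for the cardinalities of $s$-distance sets on the unit sphere}, arXiv:0906.0195.

\bibitem{noz11} H. Nozaki, \emph{A generalization of Larman--Rogers--Seidel's theorem}, Discrete Math. \textbf{311} (2011), 792--799.

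\bibitem{ns} H. Nozaki and S. Suda, \emph{Bounds on $s$-distance sets with strength $t$}, arXiv:1008.5383.

\bibitem{sch} W. M. Schmidt, \emph{Diophantine approximation}, Lecture Notes in Math., vol. 785, Springer, 1980.

\end{thebibliography}

\end{document}
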